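\documentclass[11pt,twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\ch{char}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tr{tr}
\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\al{\alpha}
\newcommand\lm{\lambda}
\newcommand\om{\omega}
\newcommand\ep{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\defaultenum{\rm (i)}{\rm (a)}{i.}{A.}

\begin{document}

\title{Jordan Matsuo algebras and permutation modules}
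\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Medts and Rehren, with a correction by Yabe in characteristic $3$,
determined which Matsuo algebras are Jordan algebras.
We give a short proof of this classification.
Modulo the span of a subspace of the Fischer space, the Jordan identity becomes a relation
in a permutation module, and two instances of this relation determine the group.
The proof needs no computer and no classification of Fischer spaces of small rank,
and it is valid in any dimension.
\end{abstract}
\bigskip

Fischer's $3$-transposition groups \cite{fischer} are generated by involutions that behave,
two at a time, like the transpositions of a symmetric group.
Matsuo \cite{matsuo} attached to such a group a family of commutative algebras
with these involutions as a basis of idempotents.
By the work of Hall, Rehren and Shpectorov \cite{hrs}, Matsuo algebras
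and Jordan algebras generated by primitive idempotents
are the two basic sources of axial algebras of Jordan type.

The overlap of the two classes was studied by De Medts and Rehren \cite{dmr},
whose Main Theorem allows only the groups $\Sym(n)$ and $3^2:2$.
In characteristic $3$ that statement is false as it stands:
Yabe \cite{yabe} showed that all the groups $3^k:2$ occur there
(see Remark~\ref{rem:counter}).
We prove the corrected theorem, which in every other characteristic is the theorem of \cite{dmr}.
We do not assume finite dimension, so permutations are understood to have finite support,
and matrices to have finitely many nonzero entries.

\begin{introthm}[Theorems~\ref{thm:sym}, \ref{thm:plane}, \ref{thm:char3}, \ref{thm:class}]
Let $J$ be a Matsuo algebra over a field $\FF$ with $\ch(\FF)\neq2$.
If $J$ is a Jordan algebra, then it is a direct sum of algebras $J_i=M_{1/2}(G_i,D_i)$,
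each of one of the following kinds.
\begin{compactenum}
\item $G_i=\Sym(\Omega)$ for a set $\Omega$, and $J_i$ is the Jordan algebra of symmetric
$\Omega\times\Omega$ matrices over $\FF$ whose rows sum to zero.
\item $G_i=V:2$ for an elementary abelian $3$-group $V$, and one of the following holds:
\begin{compactenum}
\item $\ch(\FF)\neq3$, $|V|=9$, and $J_i$ is the Jordan algebra of hermitian $3\times3$ matrices
over $E=\FF[x]/(x^2+3)$;
\item $\ch(\FF)=3$, $|V|\geq9$, and $J_i$ is the group algebra $\FF V$ with the product \eqref{eq:char3}.
For $|V|=3^k$ this algebra is degenerate, of dimension $3^k$, with a radical of dimension $3^k-1$.
\end{compactenum}
\end{compactenum}
Conversely, all these direct sums are Jordan algebras.
\end{introthm}

The proofs in \cite{dmr} and \cite{yabe} start from the classification of Fischer spaces of rank $4$
\cite{hall,ch}, test the Jordan identity in each of these spaces, and then pass to higher rank.
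In addition, \cite{dmr} treats $3^2:2$ by a coordinatisation in characteristic not $3$ and by computer
in characteristic $3$, and \cite{yabe} recognises affine spaces by counting normal forms of words.
Later work on Jordan quotients \cite{gms} and on derivations \cite{desmet} of Matsuo algebras
also rests on classification theorems for $3$-transposition groups.

We replace the classification in rank $4$ by one observation.
Modulo the span of a subspace $S$, multiplication by a point $x\in S$ is the operator $\frac14(1-x)$,
where $x$ acts by conjugation.
The linearised Jordan identity thus gives, for any three points of $S$,
an element of the group algebra that kills every point outside $S$.
If the three points form a path, this relation leads to a symmetric group;
if they form a triangle, it leads to an affine space.
Beyond textbook facts on symmetric groups and on Jordan algebras, nothing is quoted.

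Several ingredients come from the earlier proofs.
The model for $\Sym(n)$ by projection matrices is that of \cite{dmr}.
Yabe already uses the linearised identity, enlarges a symmetric subgroup by one Coxeter generator at a time,
and recognises affine spaces by the relation $abc=cba$.
His six-term expression for M.~Hall's group \cite[Section~5]{yabe} is a forerunner of \eqref{eq:triangle} below.

Sections~\ref{sec:groups} and~\ref{sec:algebras} contain the definitions and reduce the problem to groups.
The algebras in the Main Theorem are identified in Sections~\ref{sec:sym} and~\ref{sec:affine}.
Section~\ref{sec:class}, which is independent of those two sections, proves that the list is complete.

\section{$3$-transposition groups and Fischer spaces}\label{sec:groups}

Permutations act on the right, and $x^g=g^{-1}xg$ in a group.

A \emph{partial triple system} is a set $\Gamma$ of points with a family of $3$-subsets, called lines,
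such that two distinct points lie on at most one line.
If distinct points $x,y$ lie on a line, we call them \emph{collinear}, write $x\sim y$,
and denote the third point of the line by $x\wedge y$.
A \emph{subspace} is a subset closed under $\wedge$, and connectedness refers to the graph defined by $\sim$.
For $x\in\Gamma$, let $\tau(x)$ be the permutation of $\Gamma$ that swaps $y$ and $x\wedge y$ for every $y\sim x$
and fixes the other points.

\begin{definition}
\begin{compactenum}
\item A partial triple system is a \emph{Fischer space} if every $\tau(x)$ maps lines to lines.
\item A \emph{$3$-transposition group} $(G,D)$ consists of a group $G$ and a normal generating set $D$ of involutions
whose pairwise products have order at most $3$.
Its Fischer space $\Gamma(G,D)$ has the points $D$ and the lines $\{x,y,x^y\}$, where $xy$ has order $3$.
\end{compactenum}
\end{definition}

Fischer spaces are often defined by their planes instead \cite[Section~18]{asch}; we will not need that description.

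\begin{example}\label{ex:spaces}
\begin{compactenum}
\item The group $\Sym(\Omega)$ with its transpositions is a $3$-transposition group.
The lines are the sets $\{(ij),(ik),(jk)\}$.
\item Let $V$ be an elementary abelian $3$-group, written multiplicatively,
and let $V:2=V\rtimes\la s\ra$, where the involution $s$ inverts $V$.
Take $D=Vs$. Identifying $vs$ with $v$, we obtain the \emph{affine space} on $V$,
in which all distinct points are collinear and $v\wedge w=(vw)^{-1}$.
For $|V|=3$ the group is $\Sym(3)$, and for $|V|=9$ the space is the affine plane $\mathcal P_3$.
\end{compactenum}
\end{example}

The next lemma is standard.

\begin{lemma}\label{lem:group}
Let $\Gamma$ be a connected Fischer space with more than one point,
let $D=\tau(\Gamma)$, and let $G=\la D\ra\leq\Aut(\Gamma)$.
\begin{compactenum}
\item $(G,D)$ is a $3$-transposition group, and $\tau$ is an isomorphism $\Gamma\to\Gamma(G,D)$
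under which $G$ acts by conjugation. In particular, $G$ acts faithfully on $D$.
\item If $x,y,d\in D$, $x\neq y$ and $d^{xy}=d$, then $d^x=d^y=d$.
\end{compactenum}
\end{lemma}
\begin{proof}
If $\tau(x)$ moves a point $d$, then $x=d\wedge d^{\tau(x)}$.
Hence $\tau(x)$ and $\tau(y)$, for $x\neq y$, agree only at points that both of them fix.
As every point lies on a line, the $\tau(x)$ are distinct involutions.
We have $\tau(x)^g=\tau(x^g)$ for all $g\in\Aut(\Gamma)$.
So $\tau(x)$ and $\tau(y)$ commute if $x\not\sim y$, whereas for $x\sim y$ we get
$\tau(x)^{\tau(y)}=\tau(x\wedge y)=\tau(y)^{\tau(x)}$, and the product has order $3$.
This proves (i), and the second sentence of the proof now gives (ii).
\end{proof}

\section{Jordan algebras and Matsuo algebras}\label{sec:algebras}

Throughout, $\FF$ is a field with $\ch(\FF)\neq2$.
In a commutative $\FF$-algebra with product $\cdot$, let $R_a$ be multiplication by $a$.
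Brackets always denote additive commutators, $[u,v]=uv-vu$.
The algebra is a \emph{Jordan algebra} if $[R_{a\cdot a},R_a]=0$ for all $a$.
Linearising and dividing by $2$ gives
\begin{equation}\label{eq:jordan}
[R_{a\cdot b},R_c]+[R_{b\cdot c},R_a]+[R_{c\cdot a},R_b]=0 .
\end{equation}
Any space of matrices closed under $u\bullet v=\frac12(uv+vu)$ is a Jordan algebra.

We use the Peirce decomposition \cite[Chapter~III, Section~1]{jac} in the following form.
If $e$ is an idempotent of a Jordan algebra, then $R_e$ is diagonalisable with eigenvalues in $\{1,0,\frac12\}$,
and the \emph{Peirce reflection}, which negates the $\frac12$-eigenspace and fixes the other two, is an automorphism.

\begin{definition}
Let $\Gamma$ be a partial triple system and $\al\in\FF\setminus\{0,1\}$.
The \emph{Matsuo algebra} $M_\al(\Gamma)$ has basis $\Gamma$ and, for $x,y\in\Gamma$, the product
\[
x\cdot y=\begin{cases}
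x&\text{if }x=y,\\
\frac\al2(x+y-x\wedge y)&\text{if }x\sim y,\\
0&\text{otherwise.}
\end{cases}
\]
We abbreviate $M_\al(\Gamma(G,D))$ to $M_\al(G,D)$.
\end{definition}

\begin{lemma}\label{lem:peirce}
If $\Gamma$ has a line and $M_\al(\Gamma)$ is a Jordan algebra, then $\al=\frac12$ and $\Gamma$ is a Fischer space.
\end{lemma}
\begin{proof}
Let $x\in\Gamma$. For $y\sim x$, the vectors $y-x\wedge y$ and $y+x\wedge y-\al x$
are eigenvectors of $R_x$ with eigenvalues $\al$ and $0$.
Hence $\al=\frac12$, and the Peirce reflection of $x$ swaps $y$ and $x\wedge y$.
It fixes $x$ and the points not collinear with $x$, so it induces $\tau(x)$ on $\Gamma$.
The lines are the supports of the nonzero products of two distinct points, so $\tau(x)$ preserves them.
\end{proof}

\section{Construction of Jordan algebras from projections}\label{sec:sym}

Let $E$ be a commutative associative unital $\FF$-algebra with an $\FF$-linear involution $\lm\mapsto\bar\lm$.
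For a column vector $u$ over $E$ with conjugate transpose $u^*$, put $m_u=\frac12uu^*$.
This matrix is hermitian, and it does not change when $u$ is multiplied by a scalar $\mu$ with $\mu\bar\mu=1$.
The standard basis vectors are denoted by $e_i$.

\begin{lemma}\label{lem:proj}
Let $u^*u=v^*v=2$ and $\lm=u^*v$. Then $m_u\bullet m_u=m_u$, and
\[
m_u\bullet m_v=\begin{cases}
0&\text{if }\lm=0,\\
\frac14(m_u+m_v-m_{v-\lm u})&\text{if }\lm\bar\lm=1.
\end{cases}
\]
\end{lemma}
\begin{proof}
We have $m_u\bullet m_v=\frac18(\lm uv^*+\bar\lm vu^*)$
and $m_{v-\lm u}=\lm\bar\lm\,m_u+m_v-\frac12(\lm uv^*+\bar\lm vu^*)$.
\end{proof}

\begin{theorem}\label{thm:sym}
Let $D$ be the set of transpositions of $G=\Sym(\Omega)$.
Then $M_{1/2}(G,D)$ is isomorphic to the Jordan algebra of symmetric $\Omega\times\Omega$ matrices over $\FF$
whose rows sum to zero.
\end{theorem}
\begin{proof}
Take $E=\FF$ and send $(ij)$ to $m_{e_i-e_j}$.
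For $u=e_i-e_j$ and $v=e_i-e_k$ with $j\neq k$ we have $\lm=1$ and $v-\lm u=e_j-e_k$,
while disjoint transpositions give $\lm=0$.
By Lemma~\ref{lem:proj} the map is a homomorphism.
The matrices $m_{e_i-e_j}$ form a basis of the target,
because a symmetric matrix with zero row sums is freely determined by its off-diagonal entries.
\end{proof}

\section{The Matsuo algebras of affine spaces}\label{sec:affine}

\subsection{Characteristic different from $3$}

Let $E=\FF[x]/(x^2+3)$ with the involution $\bar x=-x$, and put $\om=\frac12(x-1)$.
Then $1+\om+\om^2=0$ and $\bar\om=\om^{-1}$.
The nine vectors in the next proof are well known: over the complex numbers
they are roots of the reflection group $G(3,3,3)$ and form the Hesse configuration.

\begin{theorem}\label{thm:plane}
If $\ch(\FF)\neq2,3$, then $M_{1/2}(\mathcal P_3)$ is isomorphic to the Jordan algebra
of hermitian $3\times3$ matrices over $E$.
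\end{theorem}
\begin{proof}
Write the points of $\mathcal P_3$ as pairs $(i,k)\in(\ZZ/3)^2$, so that the points of a line sum to zero.
Put $u_{i,k}=e_i-\om^ke_{i+1}\in E^3$; then $u_{i,k}^*u_{i,k}=2$.
Any two of these vectors can be ordered as $u=u_{i,k}$ and one of the following vectors $v$, where $\lm=u^*v$:
\begin{alignat*}{3}
v&=u_{i,l}\ \ (l\neq k),\qquad&\lm&=-\om^{k-l},\qquad&v-\lm u&=-\om^{l-k}\,u_{i,-k-l};\\
v&=u_{i+1,l},&\lm&=-\om^{-k},&v-\lm u&=-\om^{l}\,u_{i+2,-k-l}.
\end{alignat*}
In both cases $\lm\bar\lm=1$ and the last vector belongs to the third point of the line.
So $(i,k)\mapsto m_{u_{i,k}}$ is a homomorphism by Lemma~\ref{lem:proj}.
Since $\tr(m_um_v)=\frac14\lm\bar\lm$, the Gram matrix of the nine images for the trace form
has $1$ on the diagonal and $\frac14$ elsewhere.
Its determinant is $3\cdot(\frac34)^8\neq0$.
The images are therefore a basis of the $9$-dimensional space of hermitian matrices.
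\end{proof}

\subsection{Characteristic $3$}

Let $\ch(\FF)=3$ and let $V$ be a nontrivial elementary abelian $3$-group.
We write the associative product of the group algebra $\FF V$ as juxtaposition.
Let $\ep\colon\FF V\to\FF$ be the augmentation, $I$ its kernel,
and $a\mapsto\bar a$ the automorphism induced by inversion on $V$.
As $\frac14=1$ in $\FF$, the Matsuo product of the affine space on $V$ is
\begin{equation}\label{eq:char3}
a\cdot b=\ep(a)b+\ep(b)a-\bar a\bar b\qquad(a,b\in\FF V).
\end{equation}
Indeed, both sides are bilinear, and they agree for $a,b\in V$, including when $a=b$.
Recall that the \emph{radical} of a finite-dimensional Jordan algebra is its largest solvable ideal.
A Jordan algebra is \emph{degenerate} if it has a nonzero \emph{absolute zero divisor},
that is, an element $a$ with $2R_a^2=R_{a\cdot a}$.

\begin{theorem}\label{thm:char3}
The algebra $(\FF V,\cdot)$ is a Jordan algebra.
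If $V$ is finite, then it is degenerate and not unital, its radical is $I$, and its quotient by $I$ is $\FF$.
\end{theorem}
\begin{proof}
By \eqref{eq:char3}, $\ep(a\cdot b)=\ep(a)\ep(b)$ and
\begin{equation}\label{eq:triple}
a\cdot(c\cdot b)=\ep(ac)\,b+\ep(b)\,(a\cdot c)-\bigl(\ep(a)\bar c+\ep(c)\bar a\bigr)\bar b+\bar acb .
\end{equation}
All terms but the last are symmetric in $a$ and $c$, so
$a\cdot(c\cdot b)-c\cdot(a\cdot b)=(\bar ac-a\bar c)b$.
For $c=a\cdot a=2\ep(a)a-\bar a^2$ we have $\bar ac-a\bar c=a^3-\bar a^3$.
This vanishes, since in characteristic $3$ both cubes equal $\ep(a)^3$.
The Jordan identity follows.

Now let $V$ have basis $v_1,\dots,v_k$ and put $t_j=v_j-1$,
so that $\FF V=\FF[t_1,\dots,t_k]/(t_1^3,\dots,t_k^3)$.
By \eqref{eq:char3}, the associative powers $I^j$ are ideals for $\cdot$, and $I^i\cdot I^j=I^{i+j}$ for $i,j\geq1$.
Thus $I$ is a nilpotent ideal with quotient $\FF$, and so it is the radical.
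Finally, $R_z=0$ for the nonzero element $z=\sum_{v\in V}v$, which spans $I^{2k}$.
Hence the algebra is degenerate and has no unit.
\end{proof}

\begin{remark}
For $|V|=9$, the chain of ideals found in \cite{dmr} is $I\supset I^2\supset I^4$, with dimensions $8$, $6$ and $1$.
Every $a\in I^2$ is an absolute zero divisor.
Indeed, $a\cdot a\in I^4$ gives $R_{a\cdot a}=0$.
Moreover $\bar a\equiv a\pmod{I^3}$ and $I^5=0$, so \eqref{eq:triple} gives
$a\cdot(a\cdot b)=-\ep(b)\bar a^2+\bar aab=0$.
\end{remark}

\begin{remark}\label{rem:counter}
The case $|V|=27$ shows that Yabe's correction is necessary.
Every nonzero idempotent $e$ lies outside $I$, so $\ep(e)=1$, and no two such idempotents have product zero.
Hence the algebra is not a direct sum of several nonzero Matsuo algebras.
Its dimension $27$ is neither $9$ nor of the form $\binom n2$.
\end{remark}

\section{Classification of the Matsuo algebras that are Jordan}\label{sec:class}

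In the four lemmas of this section, $(G,D)$ is as in Lemma~\ref{lem:group},
and we assume that $A=M_{1/2}(G,D)$ is a Jordan algebra.
We regard $A$ as the span of $D$ in the group algebra $\FF G$, whose product is written as juxtaposition.
If $S\subseteq D$ is a subspace, then the subgroup $\la S\ra$ permutes both $S$ and $D\setminus S$ by conjugation.

\begin{lemma}\label{lem:key}
Let $S$ be a subspace of $D$ and let $a,b,c\in S$. Then the element
\[
\theta=4\bigl([a\cdot b,c]+[b\cdot c,a]+[c\cdot a,b]\bigr)\in\FF\la S\ra
\]
annihilates the permutation module with basis $D\setminus S$.
\end{lemma}
\begin{proof}
The span $B$ of $S$ is a subalgebra of $A$, and $A/B$ is the permutation module in question.
For $x\in S$ and $d\in D\setminus S$, collinear or not, we have $4\,d\cdot x\equiv d-d^x\pmod B$.
So for $u\in B$, the operator $4R_u$ acts on $A/B$ as $\ep(u)-u\in\FF\la S\ra$,
where $\ep(u)$ is the sum of the coefficients of $u$.
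Scalars do not affect commutators, so $16[R_u,R_v]$ acts as $[u,v]$ for all $u,v\in B$.
Now apply \eqref{eq:jordan}.
\end{proof}

We first take $a,b,c$ to be a path in the collinearity graph.

\begin{lemma}\label{lem:path}
Suppose that $\Sym(\Omega)\leq G$, that its set $S$ of transpositions lies in $D$, and that $d\in D\setminus S$.
Then any four elements of $\Omega$ include three, $i,j,k$, such that $d$ commutes with $(ij)$ and $(jk)$.
\end{lemma}
\begin{proof}
Call the four elements $1,2,3,4$, and take $a=(12)$, $b=(23)$, $c=(34)$ in Lemma~\ref{lem:key}. Then
\begin{align*}
\theta&=[(23)-(13),(34)]+[(23)-(24),(12)]\\
&=(243)+(134)+(123)+(142)-(234)-(143)-(132)-(124)
=\sum_{g\in K}g\,(t-t^{-1}),
\end{align*}
where $K$ is the normal Klein four-subgroup of $\Sym(4)$ and $t=(123)$.
Since $\theta t$ annihilates $d$, we obtain
\[
\sum_{g\in K}d^{\,gt^2}=\sum_{g\in K}d^{\,g}.
\]
The coefficient of $d$ on the right is the order of its stabiliser in $K$, namely $1$, $2$ or $4$,
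and this is nonzero in $\FF$.
So $d$ is fixed by some $gt^2$, which is a $3$-cycle $(ij)(jk)$.
Apply Lemma~\ref{lem:group}(ii).
\end{proof}

\begin{lemma}\label{lem:sym}
If two distinct elements of $D$ commute, then $G$ is a symmetric group and $D$ is its set of transpositions.
\end{lemma}
\begin{proof}
By connectedness there are points $a\sim b\sim c$ with $a\neq c$ and $a\not\sim c$.
They satisfy the Coxeter relations of $\Sym(4)$.
The resulting homomorphism $\Sym(4)\to G$ is injective, because $ac\neq1$
and every nontrivial normal subgroup of a symmetric group of degree at least $4$ contains $(12)(34)$.
Extend it to a maximal embedding $\Sym(\Omega)\leq G$ whose set $S$ of transpositions lies in $D$.
(If $D$ is infinite, use Zorn's lemma, taking all the sets $\Omega$ inside one set of cardinality greater than $|D|$.)

Suppose that $S\neq D$. By connectedness, some $d\in D\setminus S$ fails to commute with some element of $S$.
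Write $i\approx j$ if $i=j$ or $d$ commutes with $(ij)$.
This is an equivalence relation on $\Omega$ with more than one class,
and by Lemma~\ref{lem:path} any four elements include three equivalent ones.
We can therefore label four elements so that $1\not\approx2\approx3\approx4$.
For any further element $m$, the three equivalent elements of $\{1,2,3,m\}$ must be $2,3,m$.
Thus the classes are $\{1\}$ and $\Omega\setminus\{1\}$.

It follows that, for every finite subset $\{1,2,\dots,n\}$ of $\Omega$ containing the element $1$,
the involutions $d,(12),(23),\dots,(n-1\ n)$ satisfy the Coxeter relations of $\Sym(n+1)$.
So the embedding extends to a homomorphism $\Sym(\{0\}\cup\Omega)\to G$ with $(01)\mapsto d$, where $0$ is a new symbol.
It maps transpositions into $D$, as they are all conjugate,
and it is injective, as it does not kill $(12)(34)$.
This contradicts maximality. Hence $S=D$ and $G=\Sym(\Omega)$.
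\end{proof}

In the remaining case we take $a,b,c$ to be a triangle.

\begin{lemma}\label{lem:affine}
If no two distinct elements of $D$ commute, then $(G,D)=(V:2,Vs)$ as in Example~\ref{ex:spaces}\textup{(ii)}.
If moreover $\ch(\FF)\neq3$, then $|V|\leq9$.
\end{lemma}
\begin{proof}
Here $xyx=yxy$ for all $x,y\in D$.
Suppose that $a,b,c\in D$ do not lie on a line, let $S$ be the subspace they generate, and put
\[
p=a^bc,\qquad q=b^ca,\qquad r=c^ab .
\]
Each of these is a product of two distinct elements of $D$.
So each has order $3$ and, by Lemma~\ref{lem:group}(ii), fixes no point of $D$.
The braid relations give
\[
pq=aba(cbc)ba=(ab)^2ca=baca=r^{-1},\qquad qp=(bcba)(abac)=bcac=r^{-1}.
\]
Thus $p,q,r$ commute and $pqr=1$.

In Lemma~\ref{lem:key} the commutators of $a,b,c$ with each other cancel, leaving
$\theta=-[a^b,c]-[b^c,a]-[c^a,b]$. Hence
\begin{equation}\label{eq:triangle}
d^{\,p}+d^{\,q}+d^{\,r}=d^{\,p^{-1}}+d^{\,q^{-1}}+d^{\,r^{-1}}\qquad\text{for all }d\in D\setminus S .
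\end{equation}
The product of any two of $p,q,r$, equal or not, is one of $p^{-1},q^{-1},r^{-1}$ and so fixes no point.
Therefore no point occurs on both sides of \eqref{eq:triangle}, and both sides are zero.
A sum of three basis vectors vanishes only if they coincide and $3=0$ in $\FF$. We conclude:
\begin{equation}\label{eq:outside}
\text{if }d\in D\setminus S,\text{ then }\ch(\FF)=3\text{ and }d^{\,p}=d^{\,q}.
\end{equation}

Next, $q^{-1}p=(abcb)(babc)=(abc)^2$, and cyclically $r^{-1}q=(bca)^2$ and $p^{-1}r=(cab)^2$.
Since $r=(pq)^{-1}$, all three elements equal $z=pq^{-1}$.
Conjugation by $a$ takes $(abc)^2$ to $(bca)^2$, so $z$ commutes with $a$, and likewise with $b$ and $c$.
So $z$ fixes every point of $S$, and by \eqref{eq:outside} it fixes all other points too.
Hence $z=1$, that is, $abc=cba$.
This relation also holds when $a,b,c$ lie on a line, since $abc$ is then an odd element of $\Sym(3)$.

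For all $a,b,c,d\in D$ we now have $abcd=cbad=cdab$.
So the products $ab$ generate an elementary abelian $3$-group $V$.
Fix $s\in D$. The elements $as$ with $a\in D$ generate $V$ and are inverted by $s$, so $G=V\rtimes\la s\ra$.
Moreover $D=Vs$, because $a=(as)s$ for $a\in D$ and $vs=s^v$ for $v\in V$.
If $\ch(\FF)\neq3$, then either $D$ is a line or, by \eqref{eq:outside}, it is generated by three points.
In either case $|V|\leq9$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $\Gamma$ be a partial triple system for which $M_\al(\Gamma)$ is a Jordan algebra.
Then each connected component of $\Gamma$ is the Fischer space of a symmetric group,
the plane $\mathcal P_3$ or, if $\ch(\FF)=3$, any larger affine space.
The algebra $M_\al(\Gamma)$ is the direct sum of the corresponding algebras
of Theorems~\ref{thm:sym}, \ref{thm:plane} and~\ref{thm:char3}.
\end{theorem}
\begin{proof}
Points in different components have product zero,
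so $M_\al(\Gamma)$ is the direct sum of the Matsuo algebras of the components, and each summand is Jordan.
A component with one point gives $\FF$, whatever $\al$ is, and this is the algebra of $\Sym(2)$.
If there is any other component, then $\al=\frac12$ and the component is a Fischer space, by Lemma~\ref{lem:peirce}.
Identify it with $\Gamma(G,D)$ by Lemma~\ref{lem:group}, and apply Lemma~\ref{lem:sym} or Lemma~\ref{lem:affine}.
In the latter lemma, $|V|=3$ gives $\Sym(3)$.
\end{proof}

Direct sums of Jordan algebras are Jordan algebras, so the proof of the Main Theorem is complete.

\end{document}
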